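\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\pb}{\mathsf{b}}
\newcommand{\pd}{\mathsf{d}}
\newcommand{\pr}{\mathsf{r}}
\newcommand{\ps}{\mathsf{s}}
\newcommand{\pP}{\mathsf{P}}
\newcommand{\pQ}{\mathsf{Q}}
\newcommand{\pU}{\mathsf{U}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Directionality of Complex Tight Framelets]{A Short Proof of the Sharp Bound for Directionality of Complex Tight Framelets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A tensor product complex tight framelet is directional when its two one-dimensional high-pass filters separate positive from negative frequencies. Han, Mo and Zhao determined the best separation that a given low-pass filter allows. Most of their proof is a verification, in four cases, that their bound is attained. In this paper we give a short proof of the full theorem, including attainment and the conjugate symmetry of the optimal filters. The bound is the smaller root of a quadratic polynomial. A single convex combination of the two roots yields optimal filters in closed form, and each tight frame identity is then checked in one line. We also give a short proof, by cross products, of the same authors' structure theorem for finitely supported filter banks. Two examples illustrate the optimal filters.
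\end{abstract}

\maketitle

\section{Introduction and Motivations}

Complex-valued filters can give a tensor product transform directions other than those of the coordinate axes. This is the principle behind the dual tree complex wavelet transform \cite{K,SBK} and behind the tensor product complex tight framelets of \cite{Han,HZ}. The framelets in \cite{Han,HZ} are bandlimited. To construct compactly supported ones, Han, Mo and Zhao \cite{HMZ} first established a sharp bound on the directionality available from a given low-pass filter. The purpose of this paper is to give a simpler proof of that theorem.

We begin with the definitions needed to state it. The symbol of a filter $u\in l_2(\Z)$ is the $2\pi$-periodic function $\wh{u}(\xi):=\sum_{k\in\Z}u(k)e^{-ik\xi}$. Three filters $a,b^p,b^n\in l_2(\Z)$ form a \emph{tight framelet filter bank} $\{a;b^p,b^n\}$ if, for almost every $\xi\in\R$,
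\begin{equation}\label{tffb}
\begin{gathered}
|\wh{a}(\xi)|^2+|\wh{b^p}(\xi)|^2+|\wh{b^n}(\xi)|^2=1,\\
\wh{a}(\xi)\ol{\wh{a}(\xi+\pi)}+\wh{b^p}(\xi)\ol{\wh{b^p}(\xi+\pi)}+\wh{b^n}(\xi)\ol{\wh{b^n}(\xi+\pi)}=0.
\end{gathered}
\end{equation}
See \cite{CH,RS} for the passage from such filter banks to tight frames for $L_2(\R)$. For directionality, one wants $\wh{b^p}$ to be small on $[-\pi,0]$ and $\wh{b^n}$ to be small on $[0,\pi]$. Following \cite{HMZ,HZ}, we measure the failure of this separation by
\[
B_{b^p,b^n}(\xi):=|\wh{b^p}(\xi+\pi)|^2+|\wh{b^n}(\xi)|^2,\qquad \xi\in[0,\pi].
\]
The low-pass filter $a$ enters through three functions of $\xi$:
\begin{equation}\label{xyw}
x:=|\wh{a}(\xi)|^2,\qquad y:=|\wh{a}(\xi+\pi)|^2,\qquad w:=\wh{a}(\xi)\ol{\wh{a}(\xi+\pi)}.
\end{equation}
Note that $|w|^2=xy$. In Section~2 we shall prove the following result, which is \cite[Theorem~1]{HMZ}.

\begin{theorem}[Han, Mo and Zhao]\label{thm:main}
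Suppose that $a,b^p,b^n\in l_2(\Z)$ form a tight framelet filter bank $\{a;b^p,b^n\}$, and put
\begin{equation}\label{A}
A(\xi):=\frac{2-x-y-\sqrt{4(1-x-y)+(x-y)^2}}{2}.
\end{equation}
Then the following statements hold.
\begin{enumerate}
\item[(i)] $B_{b^p,b^n}(\xi)\ge A(\xi)$ for almost every $\xi\in[0,\pi]$.
\item[(ii)] There is a tight framelet filter bank $\{a;\mathring{b}^p,\mathring{b}^n\}$, with $\mathring{b}^p,\mathring{b}^n\in l_2(\Z)$, such that $B_{\mathring{b}^p,\mathring{b}^n}(\xi)=A(\xi)$ for almost every $\xi\in[0,\pi]$.
\item[(iii)] If $a$ is real-valued, then the filters in \textup{(ii)} can be chosen so that $\mathring{b}^n=\ol{\mathring{b}^p}$, or equivalently, $\wh{\mathring{b}^n}(\xi)=\ol{\wh{\mathring{b}^p}(-\xi)}$ for almost every $\xi\in\R$.
\end{enumerate}
\end{theorem}

Let us compare our proof with the one in \cite{HMZ}. There, item (i) follows quickly from the Cauchy--Schwarz inequality, and we keep that argument. The bulk of the proof concerns (ii) and (iii). Two of the four values of the optimal symbols at $\xi$ and $\xi+\pi$ are prescribed, and the other two are defined as square roots of remainders, multiplied by phase factors. It must then be shown that the remainders are nonnegative and that the second identity in \eqref{tffb} holds. This takes four cases, the last of which uses a chain of identities between ratios to show that two vectors are parallel. A further argument about the phase gives (iii).

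Our simplification is to start from parallel vectors. Their lengths are dictated by the two roots $A\le D$ of a quadratic polynomial, and their common direction is found by writing $1-x$ as a convex combination of $A$ and $D$. This gives all four values at once, in formula \eqref{opt} below. One verification covers every $\xi$, no phase function is needed, and the symmetry can be read from the formula. The resulting symbols agree with those of \cite{HMZ} up to $\pi$-periodic factors of modulus one, so what is new is the proof.

We know of no earlier proof of Theorem~\ref{thm:main} other than that of \cite{HMZ}. Our comparisons and theorem numbers refer to its arXiv version; we have not examined the text of the journal version or of the related theses \cite{Che,Zhao}.

Section~2 contains the whole proof of Theorem~\ref{thm:main} and uses no cited result. Section~3 is independent of it. There we shall give a short proof of the other principal result of \cite{HMZ}, which describes the finitely supported filter banks with a given low-pass filter. In Section~4 we shall work out two examples.

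\section{The Sharp Lower Bound and the Optimal High-Pass Filters}

In this section we prove Theorem~\ref{thm:main} and then explain where the formula for the optimal filters comes from. All pointwise statements are meant for almost every $\xi\in(0,\pi)$, and the argument $\xi$ is usually omitted.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write
\begin{equation}\label{pn}
p_0:=\wh{b^p}(\xi),\quad p_1:=\wh{b^p}(\xi+\pi),\quad n_0:=\wh{b^n}(\xi),\quad n_1:=\wh{b^n}(\xi+\pi).
\end{equation}
Replacing $\xi$ by $\xi+\pi$ conjugates the second identity in \eqref{tffb}. Hence \eqref{tffb} is equivalent to the following equations on $(0,\pi)$:
\begin{equation}\label{three}
|p_0|^2+|n_0|^2=1-x,\qquad |p_1|^2+|n_1|^2=1-y,\qquad p_0\ol{p_1}+n_0\ol{n_1}=-w.
\end{equation}
By the Cauchy--Schwarz inequality, $xy=|w|^2\le(1-x)(1-y)$, that is, $x+y\le1$. The polynomial
\[
f(\tau):=\tau^2-(2-x-y)\tau+xy
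\]
therefore has nonnegative discriminant $4(1-x-y)+(x-y)^2$, and its smaller root is $A$. Let $D$ be its larger root. Then
\begin{equation}\label{vieta}
A+D=2-x-y\ge1,\qquad AD=|w|^2,
\end{equation}
and in particular $D>0$.

\smallskip
(i) Put $B:=B_{b^p,b^n}=|p_1|^2+|n_0|^2$. Apply the Cauchy--Schwarz inequality to the last equation in \eqref{three} again, now grouping $p_1$ with $n_0$:
\begin{equation}\label{CS}
xy=|w|^2\le\big(|p_1|^2+|n_0|^2\big)\big(|p_0|^2+|n_1|^2\big)=B(2-x-y-B).
\end{equation}
Thus $f(B)\le0$, and so $B\ge A$.

\smallskip
(ii) Since $f(1-x)=x+y-1\le0$, the number $1-x$ lies in $[A,D]$. Hence there is $t\in[0,1]$ with
\begin{equation}\label{t}
1-x=tD+(1-t)A,\qquad 1-y=tA+(1-t)D,
\end{equation}
where the second equation follows from the first and \eqref{vieta}. Explicitly, $t=(1-x-A)/(D-A)$, and we take $t=1/2$ when $D=A$. Define the symbols of $\mathring{b}^p$ and $\mathring{b}^n$ by giving their four values in \eqref{pn}:
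\begin{equation}\label{opt}
\begin{aligned}
p_0&:=\sqrt{tD}, &\qquad n_0&:=-w\sqrt{(1-t)/D},\\
p_1&:=-\ol{w}\sqrt{t/D}, &\qquad n_1&:=\sqrt{(1-t)D}.
\end{aligned}
\end{equation}
Using $|w|^2/D=A$ and \eqref{t}, we obtain
\begin{align*}
|p_0|^2+|n_0|^2&=tD+(1-t)A=1-x,\\
|p_1|^2+|n_1|^2&=tA+(1-t)D=1-y,\\
p_0\ol{p_1}+n_0\ol{n_1}&=-tw-(1-t)w=-w,\\
|p_1|^2+|n_0|^2&=tA+(1-t)A=A.
\end{align*}
The symbols are measurable, and they are bounded by the first two lines, so $\mathring{b}^p,\mathring{b}^n\in l_2(\Z)$. The first three lines are \eqref{three}, and the fourth is $B_{\mathring{b}^p,\mathring{b}^n}=A$.

\smallskip
(iii) If $a$ is real-valued, then $\wh{a}(\pi-\xi)=\ol{\wh{a}(\xi+\pi)}$ and $\wh{a}(2\pi-\xi)=\ol{\wh{a}(\xi)}$. So the reflection $\xi\mapsto\pi-\xi$ interchanges $x$ and $y$ and fixes $w$. It therefore fixes $A$ and $D$, and by \eqref{t} it interchanges $t$ and $1-t$ (both equal $1/2$ when $D=A$). Now \eqref{opt} gives
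\[
n_0(\xi)=\ol{p_1(\pi-\xi)},\qquad n_1(\xi)=\ol{p_0(\pi-\xi)}.
\]
By periodicity, these equations say that $\wh{\mathring{b}^n}(\eta)=\ol{\wh{\mathring{b}^p}(-\eta)}$ for $\eta=\xi$ and for $\eta=\xi+\pi$, and hence for almost every $\eta\in\R$.
\end{proof}

Formula \eqref{opt} is suggested by the equality case of \eqref{CS}. For an optimal filter bank, the vectors $(p_0,\ol{n_1})$ and $(p_1,\ol{n_0})$ must be parallel, with squared lengths $D$ and $A$ and inner product $-w$. We therefore take them to be $\sqrt{D}\,e$ and $-(\ol{w}/\sqrt{D})\,e$ for a unit vector $e=(\sqrt{t},\sqrt{1-t})$. The only remaining condition is the linear equation \eqref{t} for $t$.

The proof also shows that $D\ge\max(1-x,1-y)\ge\max(x,y)$. Since $A=xy/D$, we recover at once the estimate $0\le A\le\min(x,y)$ of \cite[Theorem~2]{HMZ}.

\section{Structure of Finitely Supported Filter Banks via Cross Products}

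We now turn to finitely supported filters, for which \cite[Theorem~4]{HMZ} provides the parametrization used to design directional filter banks. Its proof in \cite{HMZ} rests on five auxiliary results and the Smith normal form, and treats orthogonal low-pass filters by a separate argument. We shall instead complete each filter bank to a $3\times3$ unitary matrix. Such completions are a classical tool for constructing tight framelets, see \cite{CH,S}; here we use them to compare two filter banks.

Let $\T:=\{z\in\C:|z|=1\}$. To a finitely supported filter $u$ we associate the Laurent polynomial $\mathsf{u}(z):=\sum_{k\in\Z}u(k)z^k$. We work on $\T$, where the complex conjugate of a Laurent polynomial is again a Laurent polynomial. Identities between Laurent polynomials extend from $\T$ to $\C\setminus\{0\}$. A square matrix of Laurent polynomials is \emph{paraunitary} if it is unitary on $\T$, and a filter $a$ is \emph{orthogonal} if $|\pa(z)|^2+|\pa(-z)|^2=1$ on $\T$. We write
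\[
\pd_{b_1,b_2}(z):=\pb_1(z)\pb_2(-z)-\pb_1(-z)\pb_2(z).
\]

\begin{theorem}[Han, Mo and Zhao]\label{thm:structure}
Suppose that $a,b_1,b_2,b^p,b^n$ are finitely supported and that $\{a;b_1,b_2\}$ is a tight framelet filter bank. Then each of the following statements implies the other.
\begin{enumerate}
\item[(i)] $\{a;b^p,b^n\}$ is a tight framelet filter bank, and there are $\lambda\in\T$ and $k\in\Z$ with
\begin{equation}\label{det}
\pd_{b^p,b^n}(z)=\lambda z^{2k}\,\pd_{b_1,b_2}(z).
\end{equation}
\item[(ii)] $[\pb^p(z),\pb^n(z)]=[\pb_1(z),\pb_2(z)]\,\pU(z^2)$ for some $2\times2$ paraunitary matrix $\pU$.
\end{enumerate}
When $a$ is orthogonal, condition \eqref{det} may be omitted from \textup{(i)}.
\end{theorem}

\begin{proof}
Consider the row vectors
\[
\pr(z):=[\pa(z),\pb_1(z),\pb_2(z)],\qquad \ps(z):=[\pa(z),\pb^p(z),\pb^n(z)].
\]
By \eqref{tffb}, the vectors $\pr(z)$ and $\pr(-z)$ are orthonormal for all $z\in\T$. The same holds for $\ps$ exactly when $\{a;b^p,b^n\}$ is a tight framelet filter bank.

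(ii)$\Rightarrow$(i). We have $\ps(\pm z)=\pr(\pm z)\diag(1,\pU(z^2))$, so $\ps(z)$ and $\ps(-z)$ are orthonormal and $\pd_{b^p,b^n}(z)=\pd_{b_1,b_2}(z)\det\pU(z^2)$. The Laurent polynomial $\det\pU$ has modulus one on $\T$. It is therefore invertible as a Laurent polynomial, and so equals $\lambda z^k$ with $\lambda\in\T$ and $k\in\Z$.

(i)$\Rightarrow$(ii). The usual bilinear cross product on $\C^3$ satisfies $\langle u,\ol{u\times v}\rangle=\langle v,\ol{u\times v}\rangle=0$ and $\|u\times v\|^2=\|u\|^2\|v\|^2-|\langle u,v\rangle|^2$. Hence the $3\times3$ matrices
\[
\pP(z):=\begin{bmatrix}\pr(z)\\ \pr(-z)\\[2pt] \ol{\pr(z)\times\pr(-z)}\end{bmatrix},
\qquad
\pQ(z):=\begin{bmatrix}\ps(z)\\ \ps(-z)\\[2pt] \lambda z^{2k}\,\ol{\ps(z)\times\ps(-z)}\end{bmatrix}
\]
are paraunitary. By \eqref{det}, they have the same first column, with entries $\pa(z)$, $\pa(-z)$, $\ol{\pd_{b_1,b_2}(z)}$. So the paraunitary matrix $\pP^*\pQ$, where $*$ denotes the conjugate transpose, has first column $(1,0,0)^{\mathsf T}$. Being unitary, it also has first row $(1,0,0)$.

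Replacing $z$ by $-z$ acts on $\pP$ and $\pQ$ in the same way: it interchanges the first two rows and negates the third. Thus $\pP^*\pQ$ is even in $z$. Consequently $\pQ(z)=\pP(z)\diag(1,\pU(z^2))$ with $\pU$ paraunitary, and the first row of this identity is (ii).

Finally, the first column of $\pP$ is a unit vector, so $|\pd_{b_1,b_2}(z)|^2=1-|\pa(z)|^2-|\pa(-z)|^2$ on $\T$. This applies to every finitely supported tight framelet filter bank with low-pass filter $a$ and two high-pass filters. If $a$ is orthogonal, both sides of \eqref{det} therefore vanish, and \eqref{det} holds with $\lambda=1$ and $k=0$.
\end{proof}

\section{Examples of Tight Framelet Filter Banks with Optimal Directionality}

We close by evaluating \eqref{opt} for two kinds of low-pass filters. As before, $\xi\in(0,\pi)$.

\begin{example}
Let $\wh{a}(\xi)=\cos^2(\xi/2)$, the B-spline filter of order $2$, and put $\rho:=\sqrt{1+\sin^2\xi}$. Then $x+y=1-\frac12\sin^2\xi$, $x-y=\cos\xi$ and $w=(\rho^2-1)/4$. Hence
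\[
A=\frac{(\rho-1)^2}{4},\qquad D=\frac{(\rho+1)^2}{4},\qquad t=\frac{\rho-\cos\xi}{2\rho}.
\]
The optimal filters are given by $\mathring{b}^n=\ol{\mathring{b}^p}$ and
\[
\wh{\mathring{b}^p}(\xi)=\frac{1+\rho}{2}\sqrt{t},\qquad
\wh{\mathring{b}^p}(\xi+\pi)=\frac{1-\rho}{2}\sqrt{t}.
\]
This symbol has a jump at $\pi$. No choice of continuous symbols is optimal here: for such symbols
\[
B_{b^p,b^n}(0)+B_{b^p,b^n}(\pi)\ge|\wh{b^p}(\pi)|^2+|\wh{b^n}(\pi)|^2=1,
\]
whereas $A$ is continuous and $A(0)=A(\pi)=0$. In particular, the optimal filters in Theorem~\ref{thm:main} cannot in general be finitely supported.
\end{example}

\begin{example}
Let $a$ be an orthogonal filter, so that $x+y=1$. Then $A=\min(x,y)$ and $D=\max(x,y)$. Where $x<y$, we have $t=1$, and \eqref{opt} becomes
\[
p_0=\sqrt{y},\qquad p_1=-\ol{w}/\sqrt{y},\qquad n_0=n_1=0.
\]
Where $x>y$, we have $t=0$, and it becomes
\[
p_0=p_1=0,\qquad n_0=-w/\sqrt{x},\qquad n_1=\sqrt{x}.
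\]
Where $x=y$, we have $t=1/2$, and all four values have modulus $1/2$. These degenerate situations, which form Cases~1 and~3 of the proof in \cite{HMZ} when $A\ne0$, are all covered by the single verification in Section~2.
\end{example}

\end{document}
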